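\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand\kk{\Bbbk}
\newcommand\CA{\mathcal{A}}
\newcommand\CC{\mathcal{C}}
\newcommand\CD{\mathcal{D}}
\newcommand\CF{\mathcal{F}}
\newcommand\CO{\mathcal{O}}
\newcommand\CQ{\mathcal{Q}}
\newcommand\CS{\mathcal{S}}
\newcommand\CW{\mathcal{W}}
\newcommand\BB{\mathbb{B}}
\newcommand\rmH{\mathrm{H}}
\newcommand\Sk{\mathrm{Sk}}
\newcommand\SSk{\mathcal{S}\mathrm{k}}
\newcommand\Skalg{\mathrm{SkAlg}}
\newcommand\Skcat{\mathrm{SkCat}}
\newcommand\SSkcat{\mathcal{S}\mathrm{kCat}}
\newcommand\Int{\mathrm{int}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
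\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}

\title{Finiteness of derived skein modules\\ without deformation quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of Bai's finiteness theorems for derived skein modules. For a connected reductive group and a closed connected oriented 3-manifold $M$, we show that the internal derived skein module of $M$ minus a ball has finite-dimensional total homology. We deduce that the derived skein module of $M$ has finite-dimensional homology in each degree. The proof inverts Chevalley generators and counts dimensions. It needs no deformation quantization, completion or D-module theory, and it works whenever $q$ is not a root of unity.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Finiteness of skein modules}

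The skein module $\Sk_G(M)$ of an oriented 3-manifold is spanned by ribbon graphs colored by representations of a quantum group, subject to the relations that hold in a ball. Witten asked whether it is finite-dimensional when $M$ is closed and $q$ is generic.

Gunningham-Jordan-Safronov \cite{GJS} expressed $\Sk_G(M)$ as a relative tensor product along a Heegaard splitting, and applied the Kashiwara-Schapira theory of deformation quantization modules. This method gives finiteness of an $\hbar$-adic completion of the skein module (see the introduction of \cite{Bel}). For $G=\mathrm{SL}_2$, finiteness without completion was proved by Belletti-Detcherry \cite{BD} and Jordan-Romaidis \cite{JR}. Belletti \cite{Bel} then gave a short proof for $\mathrm{SL}_2$ and any $q$ not a root of unity by comparing growth rates, and announced an extension to higher rank.

Bai \cite{Bai} introduced axioms for a chain complex $\SSk_G(M)$, the derived skein module, with $\rmH_0\SSk_G(M)=\Sk_G(M)$. The finiteness theorems \cite[Theorems 5.12 and 5.14]{Bai} concern all of its homology groups, for reductive $G$ and generic $q$.

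\subsection{Why another proof?}

The proof in \cite{Bai} follows \cite{GJS}. It completes in $\hbar$ and along a Lagrangian, chooses lattices, invokes finiteness for holonomic D-modules, and lifts the result by a derived Nakayama lemma. One must then return from the completed tensor product to the original one. The proofs in \cite{BD,Bel} avoid these steps, but they treat only $\rmH_0$ and only $\mathrm{SL}_2$.

The closest earlier work is \cite{JR}. For $G=\mathbb{G}_m,\mathrm{SL}_2,\mathrm{GL}_2$ and generic $q$, Jordan-Romaidis show that attaching a 2-handle preserves holonomicity, and they point out that their proof covers derived tensor products. Following Bernstein \cite{Ber} and Sabbah \cite{Sab}, they combine Ore localization with an analogue of Kashiwara's theorem. They construct the Ore sets and a Koszul resolution explicitly in the reflection equation algebra. They name two obstacles to going further: finding such Ore sets for general $G$, and proving Bernstein's inequality at complex values of $q$.

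\subsection{This paper: a dimension count}

We prove Bai's theorems with a weaker hypothesis on $q$. Let $G$ be connected reductive, let $q$ be not a root of unity, and let $M$ be a closed oriented 3-manifold.
\begin{itemize}
\item \textbf{Derived strong finiteness.} (Theorem \ref{strong}) If $M=H'\cup_\Sigma H$ is a Heegaard splitting, then
\[ \SSk^\Int_G(M-\BB)\simeq \Sk^\Int_G(H')\otimes^{\mathbb L}_{\Skalg^\Int_G(\Sigma^\circ)}\Sk^\Int_G(H) \]
has finite-dimensional total homology.
\item \textbf{Derived finiteness.} (Theorem \ref{weak}) Every $\rmH_p\SSk_G(M)$ is finite-dimensional.
\end{itemize}
As in \cite{Bai}, statements about $\SSk$ refer to any theory satisfying the axioms. Finiteness of the derived tensor product does not depend on the existence of such a theory.

We keep the localization strategy of \cite{Ber,Sab,JR} and simplify it in three ways.
\begin{enumerate}
\item A flat base change replaces the skein category of an annulus by the quantum group $U$. The Ore sets are then the powers of the Chevalley generators, for every $G$.
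\item We measure a module only by an upper bound on its growth. We need neither finite generation nor Bernstein's inequality.
\item A descending induction on the homological degree treats one localization at a time. We need no explicit resolution and no compatibility between the Ore sets.
\end{enumerate}
The inputs to the finiteness proof are the axioms, the cutting formula for ordinary skeins, and the standard facts in Section \ref{setting}. We use no theorem of \cite{Bai} and no earlier finiteness theorem for skein modules.

\subsection{Notations}

\begin{itemize}
\item $\kk$ is $\mathbb{Q}(q^{1/d})$, or $\mathbb{C}$ with $q^{1/d}\in\mathbb{C}^\times$ not a root of unity.
\item $n=\dim G$, and $X$ is the character lattice of $G$, with a basis $\nu_1,\dots,\nu_r$. The braiding is defined by a nondegenerate Weyl-invariant form $(\,,):X\times X\to\frac1d\mathbb{Z}$.
\item $\CA=\mathrm{Rep}^{\mathrm{fd}}_q(G)$, with simple objects $V_\lambda$. Sums indexed by objects run over the simple ones.
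\item $\BB$ is a 3-ball, and $\Sigma^\circ$ is $\Sigma$ minus a disk. We usually omit the subscript $G$.
\end{itemize}

\subsection{Outline}

Section \ref{setting} fixes the algebraic conventions. Section \ref{skein} recalls the axioms and computes with handlebodies and annuli. Section \ref{formula} expresses $\SSk^\Int(M-\BB)$ as quantum group homology. Section \ref{finite} contains the dimension count and the two theorems.

\section{Algebraic setting}\label{setting}

\subsection{The quantum group}

Let $U$ be the quantum group with generators $E_i,F_i$ and $K_\nu$ $(\nu\in X)$. The element $K_\nu$ acts on vectors of weight $\mu$ by $q^{(\nu,\mu)}$, and $K_i=K_{\alpha_i}$. We write $\Delta u=u_1\otimes u_2$, where
\[ \Delta E_i=E_i\otimes K_i+1\otimes E_i,\qquad \Delta F_i=F_i\otimes1+K_i^{-1}\otimes F_i,\qquad \Delta K_\nu=K_\nu\otimes K_\nu. \]
The formulas $\tau(E_i)=K_iF_i$, $\tau(F_i)=E_iK_i^{-1}$, $\tau(K_\nu)=K_\nu$ define an involution which reverses products and preserves $\Delta$.

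A \emph{weight module} is a sum of weight spaces with weights in $X$. It is \emph{integrable} if all $E_i,F_i$ act locally nilpotently. We use the following facts; general references are \cite{CP,Jan,Lus}.
\begin{itemize}
\item[(Q1)] $U$ is a Noetherian domain of finite global dimension. Indeed, the De Concini-Kac filtration degenerates it to a skew polynomial ring with some variables inverted \cite{DK,BG}. So the trivial module $\kk$ has a resolution of finite length $\ell$ by finitely generated projectives.
\item[(Q2)] Integrable modules are direct sums of the $V_\lambda$. These are absolutely simple and have the classical characters, and $U$ acts faithfully on their sum.
\item[(Q3)] The $R$-matrix is $q^{(\wt,\wt)}\sum_aE_a\otimes F_a$. Here $\{E_a\}$ and $\{F_a\}$ are bases of $U^+$ and $U^-$, with $E_a$ of weight $|a|$ and $F_a$ of weight $-|a|$. The products $E_bK_\nu F_a$ form a basis of $U$, and so do the products $F_bK_\nu E_a$.
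\item[(Q4)] Encircling a strand by a loop colored $Z$ is the action of a central element of $U$. Its value on $V_\lambda$ is $\chi_Z(\lambda)=\sum_\mu\dim Z_\mu\,q^{2(\lambda+\rho,\mu)}$. For $\lambda\neq0$ there is a $Z$ with $\chi_Z(\lambda)\ne\chi_Z(0)$, because characters separate Weyl orbits and $q$ is not a root of unity.
\end{itemize}

\subsection{Matrix coefficients}

For $Z\in\CA$, $z\in Z$ and $f\in Z^*$, put $c_{f,z}(u)=f(uz)$ and $fu=f(u\,\cdot)$. The $c_{f,z}$ span a Hopf algebra $\CO=\bigoplus_ZZ^*\otimes Z$ with bijective antipode $S$. It is a $U$-module algebra, with
\[ c_{f,z}c_{f',z'}=c_{f\otimes f',z\otimes z'},\qquad u\triangleright c_{f,z}=c_{f,uz}. \]

Fix a self-dual $\mathbb V\in\CA$ which contains $\kk$ and has the character of a faithful representation of $G$. Let $\CA_t$ consist of the objects whose simple summands occur in $\mathbb V^{\otimes t}$, and let $\CO_t=(\CO_1)^t$ be the span of their matrix coefficients. By (Q2), $\dim\CO_t$ is the Hilbert function of the classical variety $G\subset\End(\mathbb V)$. Hence
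\begin{equation}\label{hilbert}
\dim\CO_t=\sum_{Z\in\CA_t}(\dim Z)^2\quad\text{is, for large $t$, a polynomial of degree $n$.}
\end{equation}

\section{Derived skein theory}\label{skein}

\subsection{The axioms}

A derived skein theory assigns a non-negative chain complex $\SSk(M,Y)$ to an oriented 3-manifold $M$ with an $\CA$-labeling $Y$ of its boundary. We use the following parts of the definition \cite[\S\S3.1--3.2]{Bai}.
\begin{itemize}
\item[(S1)] Homeomorphisms induce equivalences, and disjoint unions go to tensor products.
\item[(S2)] Gluing makes the complexes of $\Sigma\times I$ into a DG category $\SSkcat(\Sigma)$, and makes $\SSk(M,-)$ a module over it when $\Sigma\subset\partial M$. Applying $\rmH_0$ gives the ordinary skein category and skein modules.
\item[(S3)] The complex of a labeled ball has homology only in degree $0$.
\item[(S4)] The complex of $M_1\cup_\Sigma M_2$ is equivalent to the two-sided bar construction of $\SSk(M_1,-)$ and $\SSk(M_2,-)$ over $\SSkcat(\Sigma)$.
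\end{itemize}
Filtering (S4) by bar degree gives a first quadrant spectral sequence
\begin{equation}\label{ss}
E^2=\Tor^{\rmH_\bullet\SSkcat(\Sigma)}\bigl(\rmH_\bullet\SSk(M_1,-),\rmH_\bullet\SSk(M_2,-)\bigr)\ \Longrightarrow\ \rmH_\bullet\SSk(M_1\cup_\Sigma M_2).
\end{equation}

Fix a disk in $\partial M$, called the \emph{gate}. Since $\CA$ is semisimple, the internal derived skein module is the complex
\[ \SSk^\Int(M)=\bigoplus_WW^*\otimes\SSk(M,W), \]
where $W$ labels an outgoing point in the gate.

We also recall the cutting formula for ordinary skeins \cite{Wal}. If $M'$ is obtained by cutting $M$ along a properly embedded disk, then fusing the strands through that disk gives
\begin{equation}\label{cut}
\Sk(M,Y)\cong\bigoplus_Z\Sk(M',Y\cup Z\cup Z^*).
\end{equation}

\begin{lem}\label{handlebody}
If $H$ is a disjoint union of handlebodies, then $\SSk(H,Y)$ has homology only in degree $0$.
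\end{lem}
\begin{proof}
Write $H$ as a union of 0-handles and 1-handles, meeting along disks which avoid $Y$. By (S1) and (S3), the category and both modules in \eqref{ss} lie in degree $0$. The category is equivalent to a tensor power of $\CA$, so all its modules are semisimple and the higher Tor groups vanish.
\end{proof}

\subsection{Skein category of the annulus}

Let $\CC$ be the ordinary skein category of a disk with a hole. We put the labels on a horizontal segment to the left of the hole, so that the objects of $\CC$ are those of $\CA$. The next two lemmas are known in substance, see \cite{BZBJ,Coo} for the first and \cite{JL} for the second. We give direct proofs for reductive $G$.

Define the Drinfeld map $\Phi:\CO\to U$ by $\Phi(c)=(c\otimes1)(R_{21}R)$, and put $B=\Phi(\CO)$. Let $1_\nu$ denote the projection to weight $\nu$. By (Q3),
\begin{equation}\label{Phi}
\Phi(c)=\sum_{a,b,\nu}c(F_b1_\nu E_a)\,K_{\nu-|b|}E_bK_\nu F_a .
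\end{equation}
The elements $K_{\nu-|b|}E_bK_\nu F_a$ are linearly independent, and the operators $F_b1_\nu E_a$ span the image of $U$ in each $\End(Z)$. So $\Phi$ is injective.

Let $Z^\vee$ be the dual of $Z$ with coevaluation $\kk\to Z^\vee\otimes Z$. Let $\gamma_Z\in\CC(V,V\otimes Z^\vee\otimes Z)$ create this pair and carry $Z$ once around the hole. Cutting the annulus open shows that $\CC(V,W)$ is spanned by the composites $\psi\gamma_Z$ with $\psi$ a morphism of $\CA$.

Given $\phi\in\CC(V,W)$, fill the hole with a strand colored $P\in\CA$ and evaluate. The resulting map $V\otimes P\to W\otimes P$ is the action of an element $\hat\phi\in\Hom_\kk(V,W)\otimes U$ independent of $P$. Indeed, it suffices to check this for $\gamma_Z$, where
\begin{equation}\label{gamma}
(h\otimes z\otimes f)\,\hat\gamma_Z=h\otimes\Phi(c_{f,z})\qquad(h\in V^*,\ z\in Z,\ f\in Z^*).
\end{equation}
By the faithfulness in (Q2), $\hat\phi$ is unique, respects composition and commutes with $\Delta(U)$. Thus right multiplication by $\hat\phi$ makes
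\[ \CQ(V)=V^*\otimes U,\qquad w(h\otimes u)=h\otimes wu,\qquad (h\otimes u)w=hw_1\otimes uw_2, \]
a contravariant functor from $\CC$ to $U$-bimodules.

\begin{lem}\label{QB}
The spaces $\CQ_B(V)=V^*\otimes B$ form a $\CC$-submodule of $\CQ$ isomorphic to $\bigoplus_WW^*\otimes\CC(-,W)$. Moreover, $B$ is a subalgebra of $U$.
\end{lem}
\begin{proof}
Consider the maps
\[ V^*\otimes\CO\cong\bigoplus_{Z,W}W^*\otimes\Hom_\CA(V\otimes Z^\vee\otimes Z,W)\longrightarrow\bigoplus_WW^*\otimes\CC(V,W)\longrightarrow\CQ(V) \]
given by $\psi\mapsto\psi\gamma_Z$ and $\eta\otimes\phi\mapsto\eta\hat\phi$. The first is surjective, and the second is a map of $\CC$-modules. By \eqref{gamma} the composite is the injection $1\otimes\Phi$. This proves the first claim. Apply it to the endomorphism of $Z$ which goes once around the hole, whose matrix entries are the $\Phi(c_{f,z})$. We get $BB\subset B$.
\end{proof}

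Let $J\subset U$ be the span of $1$ and all $K_i^{-1}E_i$, $F_i$, $K_{\pm2\nu_j}$. Let $\Omega\subset X$ be a set of representatives of $X/2X$.

\begin{lem}\label{flat}
There is an element $\kappa=K_{2\lambda}$ with $\kappa J\subset B$, and $U$ is the increasing union of the free right $B$-modules $\bigoplus_{\nu\in\Omega}K_\nu\kappa^{-t}B$. In particular, $\CQ$ is an increasing union of copies of $\CQ_B^{\oplus|\Omega|}$, and is flat over $\CC$.
\end{lem}
\begin{proof}
Let $z\in V_\lambda$ be a highest weight vector, and $f$ the dual weight vector. Formula \eqref{Phi} gives $\Phi(c_{f,z})=K_{2\lambda}$. If $F_iz\neq0$, let $f'$ be the weight vector dual to it. The same formula shows that $\Phi(c_{f',z})$ and $\Phi(c_{f,F_iz})$ are nonzero multiples of $K_{2\lambda}K_i^{-1}E_i$ and $K_{2\lambda}F_i$. So $\kappa J\subset B$ when $\lambda$ is a positive multiple of $2\rho$ for which all $\lambda\pm\nu_j$ are dominant.

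Let $U'$ be the span of the elements $E_bK_{2\nu-|b|}F_a$. By (Q3), $U=\bigoplus_{\nu\in\Omega}K_\nu U'$. Since $\kappa J=J\kappa$, we have $J^t=\kappa^{-t}(\kappa J)^t$. Together with \eqref{Phi}, this gives
\[ U'\subset\bigcup_tJ^t\subset\bigcup_t\kappa^{-t}B\subset U'. \]
The last union is increasing because $\kappa\in B$.
\end{proof}

A 2-handle attached to the annulus defines the contravariant $\CC$-module $\CD(V)=\Hom_\CA(V,\kk)$. Here $\phi$ acts by its evaluation with $P=\kk$.

\begin{prop}\label{basechange}
Let $\CF$ be a covariant $\CC^{\otimes g}$-module, and put $N=\CQ^{\otimes g}\otimes_{\CC^{\otimes g}}\CF$. Then
\[ \Tor_p^{\CC^{\otimes g}}(\CD^{\otimes g},\CF)\cong\Tor_p^{U^{\otimes g}}(\kk,N)\otimes_{U^{\otimes g}}\kk. \]
\end{prop}
\begin{proof}
Resolve $\CF$ by sums of representable modules, and tensor with $\CQ^{\otimes g}$. By Lemma \ref{flat} we obtain a resolution of $N$ by bimodules which are free as left modules. Applying $\kk\otimes_{U^{\otimes g}}-$ gives a complex with homology $\Tor^{U^{\otimes g}}(\kk,N)$. Its terms are semisimple right modules, because $\kk\otimes_U\CQ(V)=V^*$. Hence taking coinvariants commutes with taking homology. Finally, the coinvariants of $V^*$ are naturally isomorphic to its invariants $\CD(V)$.
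\end{proof}

\section{A formula from a Heegaard diagram}\label{formula}

Let $M=H'\cup_\Sigma H$ be a Heegaard splitting of genus $g$. Then $M-\BB$ is obtained from $H$ by attaching 2-handles along $g$ disjoint annuli in $\Sigma$. Their complement is connected, and we put the gate in it. Define
\[ \CF(V_1,\dots,V_g)=\bigoplus_WW^*\otimes\Sk(H,W\cup V_1\cup\dots\cup V_g),\qquad N=\CQ^{\otimes g}\otimes_{\CC^{\otimes g}}\CF, \]
where $W$ lies in the gate and $V_j$ in the $j$-th annulus. Equivalently, $\CF$ is spanned by pairs $(\eta,y)$ of a skein $y$ with any label $W$ in the gate and a \emph{state} $\eta\in W^*$, with the relations $(\eta\psi,y)=(\eta,\psi y)$ for morphisms $\psi$ of $\CA$.

\begin{prop}\label{main-formula}
We have
\[ \rmH_p\SSk^\Int(M-\BB)\cong\Tor_p^{\CC^{\otimes g}}(\CD^{\otimes g},\CF)\cong\Tor_p^{U^{\otimes g}}(\kk,N)\otimes_{U^{\otimes g}}\kk. \]
\end{prop}
\begin{proof}
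Lemma \ref{handlebody} applies to $H$, to the 2-handles and to the thickened annuli. So \eqref{ss} collapses to the first isomorphism. The second is Proposition \ref{basechange}.
\end{proof}

The next proposition only serves to identify these groups with the derived tensor product in the introduction.

\begin{prop}\label{compare}
Put $A=\Skalg^\Int(\Sigma^\circ)$. Then
\[ \Tor_p^{\CC^{\otimes g}}(\CD^{\otimes g},\CF)\cong\Tor_p^A(\Sk^\Int(H'),\Sk^\Int(H)). \]
\end{prop}
\begin{proof}
The case $g=0$ is trivial. Otherwise take $\Sigma^\circ$ to be the complement of the gate, so that $\CF$ extends to $\CS=\Skcat(\Sigma^\circ)$. The surface $\Sigma^\circ$ is obtained by attaching bands to the $g$ annuli. Cut the thickened bands using \eqref{cut}, and slide the new labels to the incoming end of the cylinder. This shows that each $\CS(Y,-)$ restricts to a sum of representable $\CC^{\otimes g}$-modules. So induction of contravariant modules to $\CS$ is exact. By ordinary gluing \cite{Wal}, it sends $\CD^{\otimes g}$ to $\Sk(H',-)$, since attaching the 2-handles to $\Sigma^\circ\times I$ gives $H'$. The left side is therefore $\Tor_p^\CS(\Sk(H',-),\CF)$.

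We now use the description of $\CS$ in \cite[\S2 and \S4.1]{GJS}. It identifies $\CS$-modules with $A$-modules in integrable $U$-modules, representable modules with free ones, and skein modules with internal skein modules. It identifies $\otimes_\CS$ with the invariants of $\otimes_A$. A label $W$ in the gate tensors $\Sk^\Int(H)$ with $W$. Writing $T$ for the right side, we obtain $\bigoplus_WW^*\otimes(T\otimes W)^U\cong T$.
\end{proof}

\section{Polynomial growth and the finiteness property}\label{finite}

\subsection{Holonomic modules}

Let $\Lambda_m=(\CO*\dots*\CO)\rtimes U^{\otimes m}$, where the free product has $m$ factors and the $j$-th copy of $U$ acts only on the $j$-th factor. Thus a $\Lambda_m$-module has $m$ commuting actions of $U$ and $m$ actions of $\CO$. Copies of $U$ and $\CO$ with different indices commute, and those with the same index satisfy
\begin{equation}\label{smash}
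u\,c=(u_1\triangleright c)\,u_2 .
\end{equation}

\begin{defn}
An operator $x$ on a filtered vector space $L$ is \emph{bounded} if there is a $k$ with $xL_t\subset L_{t+k}$ for all $t$. A $\Lambda_m$-module $L$ is \emph{small} if it has an exhaustive filtration $L_0\subset L_1\subset\cdots$ with $\dim L_t=O(t^{mn})$, for which each element of $\Lambda_m$ is bounded. It is \emph{holonomic} if it has a finite chain of submodules with small successive quotients.
\end{defn}

Boundedness can be checked on generators. Subquotients and finite sums of small modules are small, so holonomic modules are closed under subquotients and extensions. A holonomic module over $\Lambda_0=\kk$ is a finite-dimensional vector space.

In this subsection $m\ge1$, and $U,\CO$ denote the first copies. The other copies generate $\Lambda_{m-1}$, which commutes with $U$. Hence
\[ T_p(L)=\Tor^U_p(\kk,L) \]
is a $\Lambda_{m-1}$-module. It vanishes for $p>\ell$. We will show that $T_p$ preserves holonomicity, starting with integrable modules.

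\begin{lem}\label{integrable}
If $L$ is small and integrable over $U$, then $T_p(L)$ is small.
\end{lem}
\begin{proof}
For $\lambda\ne0$, (Q4) gives a central element which kills $\kk$ and is invertible on $V_\lambda$. So $T_p(V_\lambda)=0$, and $T_p(L)=T_p(\kk)\otimes L^U$. The first factor is finite-dimensional by (Q1).

To bound $L^U$ we use the usual Hopf module argument \cite[\S4.1]{Swe}. Regard $L$ as a right $\CO$-comodule, $y\mapsto y_0\otimes y_1$. For $c\in\CO$ and $w\in L^U$, relation \eqref{smash} says that the coaction sends $cw$ to $c_1w\otimes c_2$. So the map $y\mapsto y_2\otimes S^{-1}(y_1)y_0$ sends $cw$ to $c\otimes w$, and the action map $\CO\otimes L^U\to L$ is injective. Choose $k$ with $\CO_1L_t\subset L_{t+k}$ for all $t$. Then
\[ \dim\CO_t\cdot\dim(L^U\cap L_t)\le\dim L_{(k+1)t}=O(t^{mn}). \]
By \eqref{hilbert}, $\dim(L^U\cap L_t)=O(t^{(m-1)n})$.
\end{proof}

Inverting a root vector is a familiar tool in Lie theory, see for example \cite{Mat}. The filtration below is modeled on Bernstein's \cite{Ber}.

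\begin{lem}\label{localize}
Let $s$ be one of the $E_i,F_i$. Its powers form a two-sided Ore set of non-zero-divisors in $U$ and in $\Lambda_m$. If $L$ is a small weight module, then so is $L[s^{-1}]$, and $T_p(L[s^{-1}])=0$ for all $p$.
\end{lem}
\begin{proof}
The algebra $\Lambda_m$ is free on both sides over the domain $U$, so $s$ is not a zero-divisor. We claim that $U$ and $\Lambda_m$ are generated by elements $x$ satisfying a relation
\begin{equation}\label{serre}
\sum_{j=0}^e a_j\,s^{e-j}xs^j=0,\qquad a_j\in\kk,\quad a_0a_e\ne0 .
\end{equation}
Such a relation holds whenever $x$ is killed by a product of operators $y\mapsto sy-ays$ with $a\ne0$.

Elements of $\Lambda_{m-1}$ commute with $s$, and each $K_\nu$ commutes with $s$ up to a scalar. A Chevalley generator either commutes with $s$, or satisfies a Serre relation with $s$, or has commutator with $s$ proportional to $K_i-K_i^{-1}$. All these cases give \eqref{serre}. For a weight vector $x\in\CO$, put $x_j=F_i^j\triangleright x$ if $s=F_i$, and $x_j=(E_i^j\triangleright x)K_i^j$ if $s=E_i$. By \eqref{smash}, $x_{j+1}=sx_j-b_jx_js$ with $b_j\in\kk^\times$. Since $x_j=0$ for large $j$, the claim follows.

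Given \eqref{serre}, let $\CW$ be the span of the $s^{e-j}xs^j$ for $0\le j\le e$. Multiplying the relation by $s$ on either side shows that $s\CW$ and $\CW s$ are both spanned by the $s^{e+1-j}xs^j$ for $1\le j\le e$. Hence $s\CW=\CW s$, and
\[ s^{t+e}x\in\CW s^t,\qquad xs^{t+e}\in s^t\CW\qquad(t\ge0). \]
These are the Ore conditions for generators, and they imply the Ore conditions in general.

Choose $C\geq1$ with $sL_t\subset L_{t+C-1}$ for all $t$, and put $L[s^{-1}]_t=s^{-t}L_{Ct}$. This space has dimension $O(t^{mn})$. For $k\ge0$,
\begin{equation}\label{shift}
s^{-t}L_{Ct+k}=s^{-t-k}s^kL_{Ct+k}\subset L[s^{-1}]_{t+k}.
\end{equation}
So we have an increasing exhaustive filtration. Since $xs^{-t}\in s^{-t-e}\CW$ and $\CW$ is finite-dimensional, \eqref{shift} also shows that $x$ is bounded. The operator $s^{-1}$ shifts weights by a root, so $L[s^{-1}]$ is a weight module.

Finally, $U[s^{-1}]$ is flat over $U$ and $\kk\otimes_UU[s^{-1}]=0$. Hence $T_p$ vanishes on every $U[s^{-1}]$-module.
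\end{proof}

\begin{prop}\label{weight}
If $L$ is a small weight module, then every $T_p(L)$ is holonomic.
\end{prop}
\begin{proof}
We use descending induction on $p$, for all $L$ at once. The claim is trivial for $p>\ell$.

List the $E_i,F_i$ as $s_1,\dots,s_k$. Put $L^0=L$, and let $L^j\subset L^{j-1}$ consist of the vectors killed by a power of $s_j$. These are submodules by the Ore condition. The last one is integrable, so Lemma \ref{integrable} applies to it. Each quotient $L'=L^{j-1}/L^j$ embeds in $L'[s_j^{-1}]$. By Lemma \ref{localize},
\[ T_p(L')\cong T_{p+1}\bigl(L'[s_j^{-1}]/L'\bigr), \]
and the right side is holonomic by induction. The long exact sequences of the chain $L^j$ now give the claim for $L$.
\end{proof}

\begin{thm}\label{holonomic}
If $L$ is a holonomic $\Lambda_m$-module, then every $T_p(L)$ is a holonomic $\Lambda_{m-1}$-module.
\end{thm}
\begin{proof}
By the long exact sequence we may assume that $L$ is small. We reduce to Proposition \ref{weight} by diagonalizing the $K_\nu$.

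Conjugation by the $K_\nu$ grades $U$ and $\Lambda_m$ by $X$. Take an $X$-graded free resolution $P$ of the right $U$-module $\kk$. The formula $\sigma_\nu(\pi)=q^{(\nu,\wt\pi)}\pi K_\nu$ defines a $U$-linear chain map $P\to P$ lifting the identity. So $\sigma_\nu$ is homotopic to the identity.

Put $v=q^{1/d}$. Suppose that $K_{\nu_1},\dots,K_{\nu_k}$ are diagonalizable on $L$ with eigenvalues in $v^{\mathbb Z}$. We use descending induction on $k$; the theorem is the case $k=0$.

If $k=r$, then $L$ is a sum of weight spaces with weights in $X\otimes\mathbb Q$. On the part of $P\otimes_UL$ of total weight $\mu$, the map $\sigma_\nu$ acts by $q^{(\nu,\mu)}$. So only $\mu=0$ contributes to homology. We may therefore replace $L$ by its direct summand with weights in $X$, and apply Proposition \ref{weight}.

If $k<r$, put $\nu=\nu_{k+1}$ and $K=K_\nu$. Define a $\Lambda_m$-module $\widetilde L=\bigoplus_{j\in\mathbb Z}L\,e_j$ and a $\Lambda_m$-linear endomorphism $\theta$ by
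\[ x(ye_j)=(xy)\,e_{j+d(\nu,\wt x)},\qquad \theta(ye_j)=(v^{-j}K-1)y\,e_j . \]
The operators $K_{\nu_1},\dots,K_{\nu_{k+1}}$ are diagonalizable, with eigenvalues in $v^{\mathbb Z}$, on
\[ \ker\theta=\bigoplus_j\ker(K-v^j),\qquad\coker\theta=\bigoplus_jL/(K-v^j)L . \]
The kernel embeds in $L$, so it is small. Filter the cokernel by the images of $\bigoplus_{|j|\le t}L_te_j$. Each element of $\Lambda_m$ is bounded for this filtration. By Lagrange interpolation at the distinct points $v^{-t},\dots,v^t$, its $t$-th term is the image of $\sum_{i=0}^{2t}K^iL_t$ under the diagonal map $L\to\bigoplus_{|j|\le t}L/(K-v^j)L$. As $K$ is bounded, this term has dimension $O(t^{mn})$. So the induction hypothesis applies to both $\ker\theta$ and $\coker\theta$.

Give $\pi\otimes ye_j$ the degree $l=d(\nu,\wt\pi)+j$. This splits $P\otimes_U\widetilde L$ into copies of $P\otimes_UL$ indexed by $l\in\mathbb Z$. On the $l$-th copy $\theta$ acts by $v^{-l}\sigma_\nu-1$, hence by $v^{-l}-1$ on homology. Therefore $T_p(L)$ is the kernel of the composite
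\[ T_p(\theta):\ T_p(\widetilde L)\longrightarrow T_p(\im\theta)\longrightarrow T_p(\widetilde L). \]
The kernels of the two arrows are quotients of $T_p(\ker\theta)$ and $T_{p+1}(\coker\theta)$. Both are holonomic, hence so is $T_p(L)$.
\end{proof}

\subsection{The module of a Heegaard diagram}

We return to the bimodule $N$ of Section \ref{formula}. The copies of $\CO$ will act by adding stated arcs, as in \cite{Le}.

\begin{prop}\label{small}
The $g$ left actions of $U$ on $N$, followed by the $g$ right actions turned into left actions by $\tau$, extend to the structure of a small $\Lambda_{2g}$-module.
\end{prop}
\begin{proof}
\emph{The action.} Fix one annulus and omit the others from the notation. Then $N$ is spanned by classes $[\xi,x]$ with $\xi\in\CQ(V)$ and $x\in\CF(V)$, subject to $[\xi\hat\phi,x]=[\xi,\phi x]$.

The complement of the annuli is connected. So there is a simple closed curve in $\Sigma$ which crosses the gate from left to right, crosses our annulus once along its segment of labels from left to right, and misses the other annuli. The gate and the label $V$ divide it into two arcs. Adding a strand colored $Z$ along one of these arcs, with state $z\in Z$ at the gate, defines maps
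\[ \alpha_z:\CF(V)\to\CF(V\otimes Z),\qquad\beta_z:\CF(V)\to\CF(Z\otimes V). \]
They are natural in $Z$, because coupons slide along the arcs. Fusing parallel strands gives $\alpha_{z'}\alpha_z=\alpha_{z\otimes z'}$ and $\beta_z\beta_{z'}=\beta_{z\otimes z'}$. Both maps commute with the morphisms of the other annuli.

For a morphism $\phi$ of our annulus, we have $\alpha_z\phi=\phi'\alpha_z$ and $\beta_z\phi=\phi''\beta_z$. Here $\phi'$ is $\phi$ with a vertical $Z$-strand beside the hole, and $\phi''$ is $\phi$ with such a strand beside the outer boundary. In the first case the filling $P$ is replaced by $Z\otimes P$. Thus $\hat\phi'=(1\otimes\Delta)\hat\phi$, with the first leg of $\Delta$ acting on $Z$, while $\hat\phi''=1_Z\otimes\hat\phi$. So for $f\in Z^*$ the following operators on $N$ are well defined:
\[ \alpha_{f,z}[h\otimes u,x]=[h\otimes fu_1\otimes u_2,\alpha_zx],\qquad \beta_{f,z}[h\otimes u,x]=[f\otimes h\otimes u,\beta_zx]. \]
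By naturality and fusion, $c_{f,z}\mapsto\alpha_{f,z}$ is an anti-homomorphism on $\CO$, and $c_{f,z}\mapsto\beta_{f,z}$ is a homomorphism. The formulas show that $\alpha_{f,z}$ commutes with the right action of $U$, that $\beta_{f,z}$ commutes with the left action, and that
\[ u\,\alpha_{f,z}(y)=\alpha_{fS(u_1),z}(u_2y),\qquad\beta_{f,z}(y)\,u=\beta_{fu_1,z}(yu_2). \]
Hence $S(c_{f,z})\mapsto\alpha_{f,z}$ is an action of $\CO$ satisfying \eqref{smash} with the left action. Likewise, $c_{f,z}\circ\tau\mapsto\beta_{f,z}$ is an action satisfying \eqref{smash} with $y\mapsto y\tau(u)$. Both commute with the copies of $U$ for the other annuli. Doing this for each annulus gives a $\Lambda_{2g}$-module.

\emph{The growth.} Choose $g$ disks which cut $H$ into a ball and avoid the gate and the labels. Say that a stated skein has \emph{size at most $t$} if its labels $V_1,\dots,V_g$ lie in $\CA_t$, and so does the tensor product of the colors passing through each disk. Let $N^0_t$ be the span of the classes $[h\otimes1,x]$ with $h\in\bigotimes_jV_j^*$ and $x$ of size at most $t$.

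Decompose the $V_j$ into simple objects, and use \eqref{cut} to fuse the strands through the $j$-th disk to a simple $Z_j$. What remains is a stated skein in a ball with label $Y=\bigotimes_jV_j\otimes Z_j\otimes Z_j^*$ outside the gate. These skeins form the space $\bigoplus_WW^*\otimes\Hom_\CA(\kk,W\otimes Y)$, of dimension $\dim Y$. Taking $h$ into account,
\begin{equation}\label{count}
\dim N_t^0\le\sum_{V_j,Z_j\in\CA_t}\ \prod_{j=1}^g(\dim V_j)^2(\dim Z_j)^2=(\dim\CO_t)^{2g}=O(t^{2gn}).
\end{equation}

Each of $\alpha_z$, $\beta_z$ and $\gamma_Z$ adds one strand along a fixed path, so it increases size by at most a constant. By \eqref{gamma},
\[ \Phi(c_{f,z})[h\otimes1,x]=[h\otimes z\otimes f\otimes1,\gamma_Zx]. \]
Since $\kappa J$ is a finite-dimensional subspace of $B$, there is a $k$ with $\kappa J\cdot N^0_t\subset N^0_{t+k}$ for all $t$ and all $g$ left actions.

Put $U_t=\sum_{\nu\in\Omega}K_\nu J^t$. This filtration exhausts $U$, and left and right multiplication by $J$ and by the $K_\mu$ are bounded. These elements generate $U$. Also $\Delta U_t\subset U\otimes U_t$, because $\Delta J\subset U\otimes J$. It follows from the formulas above that
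\[ N_t=U_t^{\otimes g}\cdot N^0_t \]
is an exhaustive filtration for which the $2g$ actions of $U$ and all $\alpha_{f,z},\beta_{f,z}$ are bounded. Finally $J^t=\kappa^{-t}(\kappa J)^t$, so $\dim N_t\le|\Omega|^g\dim N^0_{t+gkt}$. This is $O(t^{2gn})$ by \eqref{count}.
\end{proof}

\subsection{The finiteness theorems}

\begin{thm}\label{strong}
Let $G$ be connected reductive and $q$ not a root of unity. Let $M=H'\cup_\Sigma H$ be a Heegaard splitting of genus $g$ of a closed oriented 3-manifold. Then the homology of
\[ \SSk^\Int_G(M-\BB)\simeq \Sk^\Int_G(H')\otimes^{\mathbb L}_{\Skalg^\Int_G(\Sigma^\circ)}\Sk^\Int_G(H) \]
is finite-dimensional over $\kk$ in each degree, and vanishes outside the degrees $0,\dots,g\ell$.
\end{thm}
\begin{proof}
Propositions \ref{main-formula} and \ref{compare} identify the $p$-th homology of both complexes with $\Tor_p^{U^{\otimes g}}(\kk,N)\otimes_{U^{\otimes g}}\kk$. As $\kk$ is a field, the complexes are quasi-isomorphic. By (Q1), the homology vanishes for $p>g\ell$.

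By Theorem \ref{holonomic} and truncation, $\kk\otimes^{\mathbb L}_U-$ sends bounded complexes with holonomic homology over $\Lambda_m$ to such complexes over $\Lambda_{m-1}$. Apply it $g$ times to $N$, which is small by Proposition \ref{small}. We find that $\Tor_p^{U^{\otimes g}}(\kk,N)$ is a holonomic $\Lambda_g$-module. Taking coinvariants for the right actions means applying $T_0$ another $g$ times. The result is holonomic over $\Lambda_0$, that is, finite-dimensional.
\end{proof}

It remains to fill in the ball. The encircling argument below is the one used for the sphere in \cite{Bai}; compare \cite{GJS}.

\begin{thm}\label{weak}
Let $G$ be connected reductive, $q$ not a root of unity, and $M$ a closed oriented 3-manifold. Then $\rmH_p\SSk_G(M)$ is finite-dimensional over $\kk$ for every $p$.
\end{thm}
\begin{proof}
By (S1) we may assume that $M$ is connected. Put $\Gamma=\rmH_\bullet\SSk(S^2\times I)$. The manifold $S^2\times I$ consists of two 2-handles glued along their attaching annuli. By Lemma \ref{handlebody} and \eqref{ss}, $\Gamma_p=\Tor_p^\CC(\CD,\CD')$ with $\CD'(V)=\Hom_\CA(\kk,V)$. Lemma \ref{QB} gives $\CQ_B\otimes_\CC\CD'=\kk$, so $\dim\CQ\otimes_\CC\CD'\le|\Omega|$ by Lemma \ref{flat}. Proposition \ref{basechange} and (Q1) show that each $\Gamma_p$ is finite-dimensional.

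In $S^2\times I$, a loop around a single vertical strand can be pulled off over the other side of the sphere. So $(\chi_Z(\lambda)-\chi_Z(0))\,\mathrm{id}_{V_\lambda}=0$ in $\Skcat(S^2)$. By (Q4), $V_\lambda$ is a zero object for $\lambda\ne0$. Every object of $\rmH_\bullet\SSkcat(S^2)$ is therefore a finite direct sum of copies of the empty labeling, whose endomorphism algebra is $\Gamma$.

For $M=(M-\BB)\cup_{S^2}\BB$, the spectral sequence \eqref{ss} thus has
\[ E^2=\Tor^\Gamma\bigl(\rmH_\bullet\SSk(M-\BB),\kk\bigr). \]
The term $E^2_{i,j}$ is a subquotient of the degree $j$ part of $\rmH_\bullet\SSk(M-\BB)\otimes\Gamma^{\otimes i}$. The complex $\SSk(M-\BB)$ is the summand $W=\kk$ of $\SSk^\Int(M-\BB)$, so $E^2_{i,j}$ is finite-dimensional by Theorem \ref{strong}. Only finitely many pairs $i,j\ge0$ have $i+j=p$.
\end{proof}

\end{document}
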